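# Depths of Langlands parameters for classical groups over dyadic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a unitary, symplectic or special orthogonal group over a finite extension of $\mathbb Q_2$, split over an unramified extension. Let $\pi$ be an irreducible representation of $G$ with Langlands parameter $\varphi$. We determine the depth of $\varphi$ from the fixed vectors of $\pi$. For unitary and odd orthogonal groups it equals the Moy–Prasad depth of $\pi$. For symplectic and even orthogonal groups this equality is known to fail, and we show that it holds for an explicit modification of the Moy–Prasad filtration. It follows that
$$\operatorname{dep}\varphi\le \operatorname{dep}\pi\le \operatorname{dep}\varphi+\min\{\tfrac12\operatorname{dep}\varphi,\ \operatorname{val}2\},$$
and these bounds are optimal for every symplectic group. The proof computes Plancherel measures from covering types in a larger classical group. It needs no classification of supercuspidal representations.

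## 1. Introduction

The local Langlands correspondence (LLC) attaches to an irreducible representation $\pi$ of a $p$-adic classical group $G$ a representation $\varphi$ of the Weil–Deligne group. Both objects have a depth. That of $\pi$ is the least $r$ for which some Moy–Prasad subgroup $G_{x,r+}$ fixes a non-zero vector. That of $\varphi$ is its largest slope for the upper ramification filtration. The two depths agree for general linear groups, and it is a basic problem to compare them for other groups.

The existing comparisons for classical groups use the Cayley transform or semisimple characters, and both require $p\ne2$. For $p=2$ even the expected answer was unclear, because a simple supercuspidal representation of $\mathrm{Sp}_{2n}$ has depth $\frac1{2n}$ while its parameter has depth $\frac1{2n+1}$ [HO]. In this paper we solve the problem for all tamely ramified classical groups with $p=2$.

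### The methodology

Our starting point is the method by which Tam [Ta], following [BHS], lifts epipelagic representations for odd $p$. One regards $\mathrm{GL}_e\times G$ as a Levi subgroup of a larger classical group and builds a covering type for $\tau\otimes\pi$ from lattice filtrations. One then evaluates the type on the Levi components of products of opposite unipotent elements.

In [Ta] the representation $\tau$ is chosen to match $\pi$, and a Gauss sum locates a reducibility point. We choose $\tau$ so that it does *not* match $\pi$, although its depth is close to that of $\pi$. The Levi components then define a perfect pairing, whose discriminant is the Plancherel measure of $\tau\otimes\pi$. On the Galois side this number records the Swan conductor of $\varphi_\tau\otimes\varphi^\vee$. Varying the depth of $\tau$ reveals the largest slope of $\varphi$.

### The main results

Let $G$ be defined by a form $h$ on a space $V$, and by a quadratic form $q$ in the orthogonal case. Put
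$$\kappa(r)=\min\{r/2,\ \operatorname{val}2\}.$$
We define a modified depth $\operatorname{dep}^\sharp\pi$ as follows; see Definition 2.1 for the precise form.

- For a symplectic group, replace $G_{x,r+}$ by the subgroup in which the long root groups begin only after level $r+\kappa(r)$.
- For an even orthogonal group, allow the congruence subgroups of level $>r$ attached to all norms that are self-dual for $h$ and for which $q$ has level $\ge -r/2$. Such norms need not lie in the building of $G$.

**Theorem 1.1.** *Let $G$ be a unitary, symplectic or special orthogonal group over a finite extension of $\mathbb Q_2$, split over an unramified extension but not necessarily quasi-split. Let $\pi$ be an irreducible smooth representation of $G$, with parameter $\varphi$.*

1. *If $G$ is unitary or odd orthogonal, then $\operatorname{dep}\varphi=\operatorname{dep}\pi$.*
2. *If $G$ is symplectic or even orthogonal, then $\operatorname{dep}\varphi=\operatorname{dep}^\sharp\pi$.*

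**Corollary 1.2.** *In case 2,*
$$\operatorname{dep}\varphi\le\operatorname{dep}\pi\le\operatorname{dep}\varphi+\kappa(\operatorname{dep}\varphi).$$
*For every $\mathrm{Sp}_{2n}$, the upper bound is attained with $\operatorname{dep}\pi$ equal to any prescribed element of $\frac12+\mathbb Z_{\ge0}$. In all cases, $\pi$ has depth zero if and only if $\varphi$ is tamely ramified.*

Theorem 5.1 also gives the multiplicity of the largest slope, as a number of roots of an explicit polynomial. We do not treat groups that split only over a wildly ramified extension.

### Further details

Two features of the calculation are special to $p=2$. First, the map $t\mapsto\psi(t^2)$ is additive in the relevant range. Terms of degree three and four in the unipotent coordinates therefore contribute to a *bilinear* pairing. This accounts for the modified depth and for the factor $3/2$. Second, for odd orthogonal groups the usual pairing is alternating modulo $2$ on a space of odd dimension, so it has a radical. We integrate this radical to subgroups of rank one that commute modulo the kernel of the type.

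From the LLC we use only the formula for Plancherel measures and the tameness of the parameter of the trivial representation.

### Related literature

Depth preservation for inner forms of $\mathrm{GL}_n$ is proved in [ABPS], and its failure for $\mathrm{SL}_2$ is studied in [AMPS]. For large $p$, Ganapathy–Varma [GV] and Oi [O1] identify $\operatorname{dep}\varphi$ with the largest depth in the L-packet of a quasi-split classical group. Oi [O1, O2] also proves depth preservation for unitary groups with $p$ large. The ramification theorem of [BHS] treats symplectic groups for odd $p$.

For $p=2$, the parameters of simple supercuspidal representations are determined in [HO, AHKO]. Fargues–Scholze parameters of depth-zero representations are studied in [Co, Fu]. A conjectural description of the deepest part of a parameter by Moy–Prasad types is given in [CDT]. We know of no earlier comparison for arbitrary representations of dyadic classical groups, apart from groups closely related to $\mathrm{GL}_n$.

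Computing conductors from the volumes of covers is due to Bushnell–Henniart–Kutzko [BHK] for general linear groups. Lemma 3.1 is a version of that calculation, using the root exchange argument found in [BK2, KY]. Proposition 2.4 adapts the theory of minimal $K$-types [MP1].

### 1.1. Notations and conventions

Let $F_0/\mathbb Q_2$ be finite, with uniformizer $\varpi$ and maximal ideal $\mathfrak p$. Normalize $\operatorname{val}\varpi=1$, so that $\operatorname{val}2\ge1$. Let $\psi$ be an additive character of $F_0$ which is trivial on $\mathfrak p$ and induces $t\mapsto(-1)^{\operatorname{Tr}_{/\mathbb F_2}t}$ on the residue field.

In the unitary case $F/F_0$ is the unramified quadratic extension, with conjugation $c$. Otherwise $F=F_0$. The residue field of $F$ is $\mathbf k$. We use the following labels, where $N=\dim\varphi$.

| Type | $G$ | $\dim_F V$ | $N$ |
|---|---|---|---|
| A | $\mathrm U(V)$ | $N$ | $N$ |
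| B | $\mathrm{SO}(V)$ | $2n+1$ | $2n$ |
| C | $\mathrm{Sp}(V)$ | $2n$ | $2n+1$ |
| D | $\mathrm{SO}(V)$ | $2n\ge4$ | $2n$ |

In types B and D, $h$ is the polar form of $q$, and $V$ becomes split over an unramified extension. In type B this is arranged by scaling $q$. We write $f\otimes f'$ for the endomorphism $h(f',\cdot)f$, and $f\wedge f'=f\otimes f'-f'\otimes f$.

## 2. Classical groups

### 2.1. Norms

A norm $\alpha$ on $V$ is a function admitting a *splitting basis* $(f_i)$, that is,
$$\alpha\Big(\sum c_if_i\Big)=\min_i\big(\operatorname{val}c_i+\alpha(f_i)\big).$$
It induces norms on duals, tensor products and scalar extensions. We call their values *levels* and write $\operatorname{lev}$. The level of a quadratic form $Q$ is the minimum of the level of its polar form and the numbers $\operatorname{val}Q(f_i)-2\alpha(f_i)$. Let $\mathfrak a_{\ge r}$ and $\mathfrak a_{>r}$ be the resulting lattices in $\operatorname{End}V$.

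Put $\Delta=2\sum\alpha(f_i)$. We call $\alpha$ *self-dual* if $\operatorname{lev}h\ge0$ and $\operatorname{val}\det(h(f_i,f_k))=\Delta$. In that case $V\otimes V\cong\operatorname{End}V$ preserves levels.

The graded ring of $F$ is $\Gamma=\mathbf k[\varpi^{\pm1}]$, which has characteristic $2$. An object of level $\ge\lambda$ has a reduction of degree $\lambda$ on $\operatorname{gr}V$, denoted by a bar.

We recall from [BT] that each point $x$ of the building of $G$ gives a norm $\alpha_x$, with the following properties.

- In types A, C and D, $\alpha_x$ is self-dual. In type C every self-dual norm arises in this way.
- In types B, C and D, $\alpha_x$ has a Witt splitting basis over an unramified extension, with $\alpha_x(f_{-i})=-\alpha_x(f_i)$. In type B there is a further basis vector $f_0$, with $q(f_0)=1$ and $\alpha_x(f_0)=0$.
- In type D, the $\alpha_x$ are the maximal norms with $\operatorname{lev}q\ge0$, and every norm with $\operatorname{lev}q\ge0$ lies below one of them.

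Decomposing into torus and root elements over a splitting field gives, for $r>0$,
$$G_{x,r}=G\cap(1+\mathfrak a_{\ge r}),\qquad G_{x,r}-1\subset(\operatorname{Lie}G)_{\ge r}+\mathfrak a_{\ge2r}.\tag{2.1}$$
The same holds after any tame extension of scalars.

### 2.2. The modified depth

**Definition 2.1.** Let $r\ge0$. A pair $(\alpha,r)$ is *admissible* if

- in types A, B and C, $\alpha=\alpha_x$ for some $x$;
- in type D, $\alpha$ is self-dual and $\operatorname{lev}q\ge-r/2$.

Put $K(\alpha,r)=G\cap(1+\mathfrak a_{>r})$ in types A, B and D. In type C put
$$K(\alpha,r)=\{g\in G\cap(1+\mathfrak a_{>r}):\ f\mapsto h(f,gf)\text{ has level}>r+\kappa(r)\}.$$
This is a group because $2r\ge r+\kappa(r)$. Finally,
$$\operatorname{dep}^\sharp\pi=\inf\{r:\pi^{K(\alpha,r)}\neq0\text{ for some admissible }(\alpha,r)\}.$$

In types A and B we have $\operatorname{dep}^\sharp=\operatorname{dep}$. In type D, admissibility implies $\operatorname{lev}q\ge-\kappa(r)$, since $2q(f)=h(f,f)$.

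**Lemma 2.2.** *The infimum is attained, and*
$$\operatorname{dep}^\sharp\pi\le\operatorname{dep}\pi\le\operatorname{dep}^\sharp\pi+\kappa(\operatorname{dep}^\sharp\pi).$$

*Proof.* The first inequality follows from $K(\alpha_x,r)\subset G_{x,r+}$.

Let $(\alpha,r)$ be admissible and $\kappa=\kappa(r)$. We claim that $G_{x,(r+\kappa)+}\subset K(\alpha,r)$ for some $x$. Only type D needs an argument. There $q$ has level $\ge0$ for the norm $\alpha-\kappa/2$, so $\alpha_x\ge\alpha-\kappa/2$ for some $x$. Taking duals gives $\alpha_x\le\alpha+\kappa/2$, and the claim follows. This proves the second inequality.

It also shows that admissible norms lie at bounded distance from the building. Hence a minimizing sequence $(\alpha_i,r_i)$, translated by elements of $G$, has a subsequence converging to an admissible pair $(\alpha,r)$. The levels for $\alpha$ form a discrete set, and the inequalities defining $K(\alpha,r)$ are strict. Thus $K(\alpha,r)\subset K(\alpha_i,r_i)$ for large $i$. ∎

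### 2.3. Functionals and their polynomials

Suppose that $\pi^{K(\alpha,r)}\ne0$ with $r>0$, and write $\kappa=\kappa(r)$. Define a group $H$ and a lattice $\mathfrak b$ as follows.

- In types A, B and D, let $H=G\cap(1+\mathfrak a_{\ge3r/5})$ and $\mathfrak b=\mathfrak a_{>r}$.
- In type C, let $H=G\cap(1+\mathfrak a_{\ge4r/5})$. Let $\mathfrak b$ be spanned by $\mathfrak a_{>r+\kappa}$ and the tensors $f\otimes f'+f'\otimes f$ with $\alpha(f)+\alpha(f')>r$.

The map $g\mapsto g-1$ is a homomorphism $H\to\operatorname{End}V/\mathfrak b$, and its kernel lies in $K(\alpha,r)$. So $\pi$ contains a character $\psi(b(g-1))$ of $H$, where $b$ is an $F_0$-linear functional with $b(\mathfrak b)\subset\mathfrak p$. If $r=0$, we take $H=K(\alpha,0)$ and $b=0$. We call $(\alpha,r,b)$ a **datum** for $\pi$.

We attach to a datum a polynomial $P(T)$ of degree $N$. Fix a splitting basis $(f_i)$.

*Type A.* On $\operatorname{Lie}G$ we have $b(Y)=\operatorname{tr}(BY)$ for some $B\in\operatorname{Lie}G$ of level $\ge-r$. Put $P(T)=\det(T-B)$ and $b(f,f')=h(Bf,f')$.

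*Type B.* The alternating form $b(f,f')=b(f\wedge f')$ has level $\ge-r$. Let $C$ be the triangular bilinear form with $C(f,f)=q(f)$, and put $A=C-C^t=h-2C^t$. Let $v(T)\in V[T]$ be the vector whose coordinates are the signed principal Pfaffians of $b-TA$. It lies in the radical of $b-TA$. Put $P(T)=q(v(T))$.

*Types C and D.* In type C put $\mathbf q(f)=b(f\otimes f)$, and let $b(f,f')$ be its polar form. In type D put $\mathbf q=q$ and $b(f,f')=b(f\wedge f')$. In both cases $\operatorname{lev}b(\cdot,\cdot)\ge-r$. Moreover $\operatorname{lev}\mathbf q\ge\lambda_*$, where $\lambda_*=-r-\kappa$ in type C and $\lambda_*=-\kappa$ in type D.

Write $\mathbf q(f_i)\in\varpi^{\epsilon_i}\mu_i^2(1+\mathfrak p)$ with $\epsilon_i\in\{0,1\}$ and $\mu_i\in F$. In terms of the dual basis $(f_i^*)$, set
$$\ell_1=\sum_{\epsilon_i=0}\mu_if_i^*,\qquad\ell_2=\sum_{\epsilon_i=1}\mu_if_i^*,\qquad\Lambda=\ell_1\otimes\ell_1+\varpi\,\ell_2\otimes\ell_2 .$$
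Then
$$\operatorname{lev}\Lambda\ge\lambda_*,\qquad\operatorname{lev}\big(f\mapsto\mathbf q(f)-\Lambda(f,f)\big)\ge\lambda_*+\min(1,\kappa).\tag{2.2}$$
In type C let $h_0=h$, and let $b_0$ be the alternating form equal to $b-2\Lambda$ above the diagonal. In type D let $b_0=b$, and let $h_0$ be the alternating form equal to $h-2\Lambda$ above the diagonal. Then
$$\operatorname{lev}(b-b_0-2\Lambda)\ge1-r\ \ \text{(C)},\qquad\operatorname{lev}(h-h_0-2\Lambda)\ge1\ \ \text{(D)}.\tag{2.3}$$
Let $p(T)$ be the Pfaffian of $Th_0+b_0$. Let $p_1(T)$ be the Pfaffian of the same matrix bordered by $\ell_1$ and $\ell_2$. The determinant formula for a perturbation of rank two gives
$$\det(Th_0+b_0+a\Lambda)=p(T)^2+\varpi a^2p_1(T)^2\tag{2.4}$$
for every scalar $a$. Put
$$P(T)=Tp^2+\varpi(4T+1)p_1^2\ \ \text{(C)},\qquad P(T)=p^2+\varpi(4T^2+T)p_1^2\ \ \text{(D)}.$$

All the level bounds above remain true when $r$ is replaced by a larger number.

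**Lemma 2.3.** *In types B, C and D, the leading coefficient of $P$ has valuation $\Delta$. In all types, the roots of $P$ have valuation $\ge-r$.*

*Proof.* In type B, the leading term of $v(T)$ reduces to a generator of the radical of $\bar h$, and the first assertion can be checked in a Witt basis. In type C the leading coefficient is $\det h$. In type D it is $\det(h_0+2\Lambda)$, and (2.3) applies.

Give $T$ the weight $-r$. For types B, C and D we must show that every term of $P$ has weighted valuation $\ge\Delta-Nr$. In type B this follows from $\operatorname{lev}v(T)\ge\Delta/2-nr$.

In types C and D, $p^2$ has weighted valuation $\ge\Delta-2nr$, and $\varpi p_1^2$ has weighted valuation $\ge\Delta-(2n-2)r+2\lambda_*$. The factors $4T+1$ and $4T^2+T$ have weighted valuations $2\kappa-r$ and $2\kappa-2r$. Adding these gives the bound. Type A is clear. ∎

From now on we divide $P$ by its leading coefficient.

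### 2.4. Minimal data

**Proposition 2.4.** *If $r=\operatorname{dep}^\sharp\pi>0$, then $P$ has a root of valuation $-r$.*

*Proof.* Suppose not. Then $\bar P=T^N$ in $\Gamma[T]$, where $T$ has degree $-r$.

*Types A and B.* Since $r$ is the depth of $\pi$, the reduction of $b$ is semistable for the reductive quotient of $G_{x,0}$ [MP1, MP2]. We extend $\mathbf k$ to its algebraic closure and derive a contradiction.

In type A the graded endomorphism $\bar B$ is nilpotent. The kernels of its powers form a graded flag which destabilizes it.

In type B we claim that the radical of $\bar b$ contains a homogeneous vector $f\ne0$ with $\bar q(f)=0$. If $\bar v(0)\neq0$, take $f=\bar v(0)$. Otherwise the radical has rank at least $3$. The form $\bar q$ vanishes on homogeneous vectors whose degree is not in $\frac12\mathbb Z$. So either some homogeneous basis vector of the radical is isotropic, or two of them have the same degree modulo $\mathbb Z$. In the latter case a suitable combination is isotropic.

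Expanding Pfaffians along the row of $f$ shows that the polynomial of $f^\perp/f$ is $\bar P/T^2$. By induction there is a homogeneous Witt basis with $\bar b(f_i,f_k)=0$ whenever $i+k\ge0$. Thus $\bar b$ is unstable, a contradiction.

*Types C and D.* The ring $\Gamma[T]$ is free over its subring of squares, with basis $1,T,\varpi,\varpi T$. The reduction of $\det h$ is a square; in type D this holds because the discriminant is unramified. Comparing components in $\bar P=T^N$ gives
$$\bar p=a\,T^n\quad(a\neq0),\qquad\bar p_1=0 .$$
In particular $\bar h_0$ is non-degenerate, and the radical of $\bar b_0$ has rank at least $2$.

This radical contains a homogeneous vector $f\ne0$ killed by $\bar\ell_1$ and $\bar\ell_2$. This is clear if the rank exceeds $2$. If the rank is $2$, then $\bar p_1(0)=0$ says that $\bar\ell_1\wedge\bar\ell_2$ vanishes on the radical.

Passing to $f^\perp/f$ divides both $\bar p$ and $\bar p_1$ by a non-zero multiple of $T$. By induction we obtain a homogeneous basis $f_{\pm1},\dots,f_{\pm n}$, symplectic for $\bar h_0$, such that
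$$\bar\ell_1(f_k)=\bar\ell_2(f_k)=0\quad(k>0),\qquad\bar b_0(f_i,f_k)=0\quad(i+k\ge0).$$
Lift it to a splitting basis of $V$. For small $\varepsilon>0$ define $\alpha'(f_k)=\alpha(f_k)+\varepsilon k$.

This change lowers the level of the $(i,k)$-entry of a form by $\varepsilon(i+k)$. The entries of $\bar h$ vanish for $i+k>0$, those of $\bar b$ vanish for $i+k\geq0$, and $\bar{\mathbf q}(f_k)=0$ for $k>0$. Hence $\alpha'$ is self-dual, and for $\alpha'$ we have
$$\operatorname{lev}b(\cdot,\cdot)>-r,\qquad\operatorname{lev}\mathbf q>\lambda_*.$$
So for $r'<r$ close enough to $r$, the pair $(\alpha',r')$ is admissible and $K(\alpha',r')\subset H$.

Let $g\in K(\alpha',r')$. Modulo level $>2r'$, the tensor $g-1$ is symmetric in type C and antisymmetric in type D. In type C its diagonal terms have level $>r'+\kappa(r')$, by definition. In type D they have level $>3r'/2$, because $h(f,(g-1)f)=-q((g-1)f)$. These bounds give $b(g-1)\in\mathfrak p$. Hence $\pi^{K(\alpha',r')}\ne0$, contradicting the minimality of $r$. ∎

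## 3. Covering types

Let $G'$ be the classical group of $W=X\oplus V\oplus X^*$. Let $\mathcal P=MU$ be the stabilizer of $X$, with $M=\mathrm{GL}(X)\times G$, and let $\mathcal P^-=MU^-$ be its opposite. Fix Haar measures on $U$ and $U^-$.

For an irreducible representation $\sigma$ of $M$, let $J$ and $J'$ be the standard intertwining operators between the representations induced from $\sigma|\det|^s$, from $\mathcal P$ to $\mathcal P^-$ and back. The Plancherel measure is defined by $J'J=\mu(s,\sigma)^{-1}$ [Wa].

### 3.1. A volume formula

**Lemma 3.1.** *Suppose that $\sigma$ contains a character $\lambda$ of a compact open subgroup $K_M$. Let $K_i^+\subset U$ and $K_i^-\subset U^-$, for $i\ge0$, be compact open subgroups. Suppose that the $K_i^+$ increase with union $U$, and that the $K_i^-$ decrease. Assume for every $i$ that:*

1. *if $u^-\in K_i^-$ and $u\in K_{i+1}^+$, then $u^-u\in U\,m\,K_i^-$ for some $m\in K_M$;*
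2. *for fixed $u^-$, the map $u\mapsto\lambda(m)$ is a character of $K_{i+1}^+$, which is trivial if and only if $u^-\in K_{i+1}^-$.*

*Then $\mu(s,\sigma)^{-1}=\lim_i\operatorname{vol}(K_i^+)\operatorname{vol}(K_i^-)$.*

*Proof.* Let $\xi\neq0$ be a $\lambda$-eigenvector. Let $\phi_i$ be the induced vector supported on $\mathcal PK_i^-$ and equal to $\xi/\operatorname{vol}(K_i^-)$ on $K_i^-$. Its support lies in the big cell, so $J\phi_i(1)=\xi$ wherever $J$ is regular.

By condition 1, the set $\mathcal PK_i^-$ is stable under right translation by $K_{i+1}^+$. By condition 2, the average of $\phi_i$ over $K_{i+1}^+$ is
$$\frac{\operatorname{vol}K_{i+1}^-}{\operatorname{vol}K_i^-}\,\phi_{i+1}.$$
Iterating, applying $J$ and evaluating at $1$ gives
$$\int_{K_i^+}J\phi_0(u)\,du=\operatorname{vol}(K_i^+)\operatorname{vol}(K_i^-)\,\phi_0(1).$$
Take $s$ such that $J$ is regular and the integral defining $J'$ converges absolutely, and let $i\to\infty$. The result for all $s$ follows by rationality. ∎

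### 3.2. The test representations

Let $e>1$ be odd, and let $j>0$ be even and prime to $e$. Put
$$E=F(\varpi_E),\quad\varpi_E^e=\varpi,\qquad\gamma=\varpi_E^{-j/2},\qquad d=j/e.$$
In types B, C and D put $\beta=\gamma^2$. In type A, take $e$ prime to $(\#\mathbf k)^{1/2}+1$ and put $\beta=\theta\gamma^2$, where $\theta\in F\smallsetminus F_0$ is a root of unity of odd order. The numbers $d$ so obtained are dense in $\mathbb R_{>0}$, and none is an integer.

Let $\beta_\sigma$ be the conjugates of $\beta$ over $F$. Then
$$\operatorname{val}(\beta_\sigma+\beta^c_{\sigma'})=-d\tag{3.1}$$
for $\sigma\ne\sigma'$, and in type A also for $\sigma=\sigma'$. Here $c$ fixes $\varpi_E$, and is trivial outside type A.

Take $X=E$ with the norm $\operatorname{val}$, and write $\operatorname{tr}$ for the trace over $F_0$. Let $\tau$ be an irreducible representation of $\mathrm{GL}(X)$ containing the character $\psi(\operatorname{tr}\beta(g-1))$ of $1+\mathfrak a_{>d/2}$. Since $\beta$ is minimal of degree $e$, the representation $\tau$ is supercuspidal of depth $d$ [BK1].

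Write $\operatorname{Tr}=\operatorname{Tr}_{E/F_0}$ and $\psi_E=\psi\circ\operatorname{Tr}$.

**Lemma 3.2.** *Let $t\in E$. If $\operatorname{val}t>-1$, then $\psi_E(2t)=\psi_E(\varpi t^2)=1$. If $\operatorname{val}t>-\frac12$, then $\psi_E(t^2)=\psi_E(t)$.*

*Proof.* The element $\operatorname{Tr}t$ is integral. Moreover $\operatorname{Tr}(t^2)=(\operatorname{Tr}t)^2-2t_2$ with $\operatorname{val}t_2\ge2\operatorname{val}t$. Finally, $\psi(a^2)=\psi(a)$ for integral $a$. ∎

**Proposition 3.3.** *Let $(\alpha,r,b)$ be a datum for $\pi$. Put $R=\max(r,d)$ and $\delta=\min(d,1)/100$. Assume that $R-d\le\delta/2N$, and that no root of $P$ has valuation $-d$. Then*
$$\mu(s,\tau\otimes\pi)=c(\tau)\,|P(\beta)|_E,$$
*where $c(\tau)>0$ is independent of $\pi$ and of the datum.*

## 4. Main calculations

We prove Proposition 3.3 by constructing the groups of Lemma 3.1. We use the bounds of §2.3 with $R$ in place of $r$. By hypothesis, $\operatorname{val}P(\beta)\le-Nd\le-NR+\delta/2$.

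### 4.1. Coordinates

Identify $X^*$ with $E$ by the trace form. For $t\in\mathbb R$ give $W$ the norm
$$\alpha_t=(\operatorname{val}+t)\oplus\alpha\oplus(\operatorname{val}-t).$$
Let $\tilde F$ be the Galois closure of $E/F_0$. Since it is tame, the primitive idempotents $e_\sigma$ of $E\otimes_F\tilde F$ form a splitting basis of $X\otimes\tilde F$. Denote the dual basis by $e_\sigma^*$. Write
$$u(x,z)=\begin{pmatrix}1&x^\dagger&z\\&1&x\\&&1\end{pmatrix},\qquad u^-(y,w)=\begin{pmatrix}1&&\\y&1&\\w&y^\dagger&1\end{pmatrix},$$
where $\dagger$ is the adjoint with the appropriate sign. We view $x,y$ as elements of $V\otimes E$, with conjugates $x_\sigma,y_\sigma$. The levels of $x$ and $z$ increase with $t$ at rates $1$ and $2$. Those of $y$ and $w$ decrease at the same rates.

In types B, C and D, the entries of $z$, taken with a suitable sign, satisfy
$$z_{\sigma\sigma'}\pm z_{\sigma'\sigma}=h(x_\sigma,x_{\sigma'}),$$
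with the minus sign in type C. The diagonal of $z$ is given by an element $z_0\in E$. This element is free in type C, and equals $q(x)$ in types B and D. A Galois-invariant solution for the off-diagonal entries is
$$z_{\sigma\sigma'}=\frac{\beta_\sigma}{\beta_\sigma+\beta_{\sigma'}}\,h(x_\sigma,x_{\sigma'}),\tag{4.1}$$
and the coefficients are integral by (3.1). In type A the relation is hermitian. It is solved by $z_{\sigma\sigma'}=\theta_0h(x_\sigma,x_{\sigma'})$, with $\theta_0$ integral and $\theta_0+\theta_0^c=1$. The same remarks apply to $w$.

Let $Z\subset U$ and $Z^-\subset U^-$ be the subgroups $x=0$ and $y=0$. The pairing $\operatorname{tr}(\beta wz)$ on $Z^-\times Z$ is diagonal in these coordinates. Its coefficients are the sums in (3.1), together with the $\beta_\sigma$ in type C. So they all have valuation $-d$, and we obtain the following.

**(Z)** *The annihilator of the part of $Z$ of level $\ge R/2$ is the part of $Z^-$ of level $>d-R/2$. The product of their volumes depends only on $\tau$.*

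We call a block *negligible* if its level is at least $3R/5$. We take
$$K_M=(1+\mathfrak a_{\ge3R/5})\times H,\qquad\lambda(m_X,m_V)=\psi\big(\operatorname{tr}\beta(m_X-1)+b(m_V-1)\big).$$
Each term in the formulas for $\lambda(m)$ below has valuation $>-1$. Its sign is therefore immaterial, and we do not record it.

### 4.2. Types A, C and D

Define $\zeta(x)\in E$, viewed also as a diagonal matrix, and a form $S$ on $V\otimes E$:

| Type | $\zeta(x)$ | $S$ |
|---|---|---|
| A | $0$ | $\beta h-b$ |
| C | $\mathbf q(x)/\beta$ | $\beta h_0+b_0+(2+\gamma^{-1})\Lambda$ |
| D | $\mathbf q(x)$ | $\beta h_0+b_0+(2\beta+\gamma)\Lambda$ |

In type A, another convention for $X^*$ replaces $\beta$ by $\beta^c$, which changes no valuation below.

Apply (2.4). The cross term in the square of $2+\gamma^{-1}$, or of $2\beta+\gamma$, exceeds the bound of Lemma 2.3 by nearly $\operatorname{val}2$, so it does not affect the valuation. We get
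$$\operatorname{val}\det S=\Delta+\operatorname{val}P(\beta)\ \ \text{(A, D)},\qquad\operatorname{val}\det S=\Delta+\operatorname{val}P(\beta)+d\ \ \text{(C)}.\tag{4.2}$$
Since $\operatorname{lev}S\ge-R-\delta/4N$, Cramer's rule gives $\operatorname{lev}S^{-1}\ge R-\delta$.

Let $L_t^+$ be the lattice of those $x$ of level $\ge R/2$ for $\alpha_t$. Let $L_t^-$ be its annihilator under $\psi_E\circ S$. Then $L_t^-$ contains every negligible $y$, and its elements have level $>R/2-\delta$. Put
$$K_t^+=\{u(x,z):x\in L_t^+,\ \operatorname{lev}(z-\zeta(x))\ge R/2\},$$
$$K_t^-=\{u^-(y,w):y\in L_t^-,\ \operatorname{lev}(w-\zeta(y))>d-R/2\}.$$

For $x,x'$ of level $\ge R/2-\delta$, the matrices $(h(x_\sigma,x'_{\sigma'}))$ and $\zeta(x+x')-\zeta(x)-\zeta(x')$ are negligible. Together with (4.1), this shows that $K_t^\pm$ are groups. They are extensions of $L_t^\pm$ by the lattices in (Z). The group $K_t^-$ contains every element whose blocks are negligible.

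By Fourier duality, (Z) and (4.2),
$$\operatorname{vol}(K_t^+)\operatorname{vol}(K_t^-)=c(\tau)^{-1}|P(\beta)|_E^{-1}.\tag{4.3}$$
The term $\Delta=\operatorname{val}\det h$ in (4.2) compensates for the choice of basis, so $c(\tau)$ does not depend on the datum.

We check the conditions of Lemma 3.1 for the sequence $t=0,\delta,2\delta,\dots$. Let $u^-(y,w)\in K_t^-$ and $u(x,z)\in K_{t+\delta}^+$. All their blocks have level $\ge R/2-3\delta$ for $\alpha_t$. Gaussian elimination gives $u^-u=u'\,m\,u'^-$, where
$$D=1+y^\dagger x+wz,\qquad m_X=(D^*)^{-1},\qquad m_V=1+yx^\dagger-(yz+x)D^{-1}(wx^\dagger+y^\dagger).$$
The last row of $u'^-$ is $\big(D^{-1}w,\ D^{-1}(wx^\dagger+y^\dagger),\ 1\big)$. So $u'^-$ differs from $u^-$ by negligible blocks, and $m\in K_M$. This proves condition 1.

Modulo level $2R-12\delta$ we have
$$m_V-1\equiv(yx^\dagger-xy^\dagger)-xwx^\dagger-yzy^\dagger .$$
The first term is the $V$-block of a Lie bracket, and $b$ sends it to $\pm\operatorname{Tr}b(x,y)$.

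In types A and D the functional $b$ has level $\ge-R$, so it sends the remaining terms into $\mathfrak p$.

In type C the functional $b$ has level $\ge-3R/2$, so the cubic terms must be kept. In $xwx^\dagger$, a pair $\sigma\ne\sigma'$ contributes $w_{\sigma\sigma'}b(x_\sigma,x_{\sigma'})$ up to terms of positive valuation. This has positive valuation as well. The diagonal contributes $\operatorname{Tr}(w_0\mathbf q(x))$. The term $yzy^\dagger$ is treated in the same way. Hence
$$\lambda(m)=\psi_E\big(\beta h(x,y)+b(x,y)\big)\,\psi(\operatorname{tr}\beta wz)\,\psi_E\big(w_0\mathbf q(x)+z_0\mathbf q(y)\big),$$
where the last factor occurs only in type C.

Substitute $z=\zeta(x)+z'$ and $w=\zeta(y)+w'$. In type D the diagonals of $z'$ and $w'$ vanish. In type C the mixed terms occur twice and cancel. In all three types we obtain
$$\lambda(m)=\psi_E\big(\beta h(x,y)+b(x,y)+\beta\zeta(x)\zeta(y)\big)\,\psi(\operatorname{tr}\beta w'z').\tag{4.4}$$

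In types C and D, (2.2) allows us to replace $\beta\zeta(x)\zeta(y)$ by
$$\gamma^{\mp2}\big(\ell_1(x)^2+\varpi\ell_2(x)^2\big)\big(\ell_1(y)^2+\varpi\ell_2(y)^2\big),$$
with the upper sign in type C. Each of the four resulting terms has valuation $\ge-6\delta$. By Lemma 3.2 the two mixed terms disappear, and the other two may be replaced by their square roots. This leaves $\gamma^{\mp1}\Lambda(x,y)$. Using (2.3), we arrive at
$$\lambda(m)=\psi_E(S(x,y))\,\psi(\operatorname{tr}\beta w'z').\tag{4.5}$$

The coordinate $z'$ is additive modulo negligible blocks, so (4.5) is a character of $K_{t+\delta}^+$. By (Z), it is trivial on $Z\cap K^+_{t+\delta}$ exactly when $w'$ has level $>d-R/2$ for $\alpha_{t+\delta}$. Every $x\in L_{t+\delta}^+$ has a lift with $z'$ negligible. So the character is trivial exactly when, in addition, $y\in L_{t+\delta}^-$.

This proves condition 2. Lemma 3.1 and (4.3) now give Proposition 3.3 in types A, C and D.

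### 4.3. Type B

Put $v=v(\beta)\in V\otimes E$, with conjugates $v_\sigma$, and put
$$\rho=-\operatorname{val}(2\beta+\gamma)=\max(d-\operatorname{val}2,\ d/2).$$
The second equality holds because $d$ is not an integer. We have $\rho\ge R/2-\delta/2$ and $\rho+\operatorname{val}2\ge R-\delta$.

Since $\operatorname{val}q(v)=\Delta+\operatorname{val}P(\beta)$ and $\alpha(v)\ge\Delta/2-nR$,
$$\Delta-2nR\le2\alpha(v)\le\operatorname{val}q(v)\le\Delta-2nR+\delta/2.\tag{4.6}$$
For $\sigma\ne\sigma'$ we have
$$\beta_\sigma A(v_\sigma,v_{\sigma'})=b(v_\sigma,v_{\sigma'})=\beta_{\sigma'}A(v_\sigma,v_{\sigma'}).$$
So $A(v_\sigma,v_{\sigma'})=0$, and therefore
$$\operatorname{val}h(v_\sigma,v_{\sigma'})\ge\operatorname{val}2+2\alpha(v).\tag{4.7}$$

**The groups.** Choose a basis vector at which $\alpha(v)$ is attained, and let $c_0$ be the corresponding coordinate of $v$. Let $V'$ be the span of the other basis vectors. The decomposition $V\otimes E=Ev\oplus(V'\otimes E)$ splits the norm.

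Let $S$ be the restriction to $V'\otimes E$ of
$$\beta h+b=(b-\beta A)+2\beta C.$$
The determinant of $b-\beta A$ on $V'$ is $c_0^2$. By (4.6), $|\det S|=|c_0|^2$ and $\operatorname{lev}S^{-1}\ge R-\delta$. Define $L_t^\pm\subset V'\otimes E$ from $S$ as in §4.2.

Let $\mathfrak n_t^+$ be the set of $a\in E$ such that $x=av$ has level $\ge\rho/2$. Let $\mathfrak n_t^-$ be its annihilator under $\psi_E((2\beta+\gamma)q(v)aa')$. By (4.6), $y=a'v$ has level $>\rho/2-\delta$ for $a'\in\mathfrak n_t^-$. Also, $\mathfrak n^-_t$ contains every $a'$ for which this level exceeds $\rho/2$. Put
$$K_t^+=\{u(x,z):x\in\mathfrak n_t^+v\oplus L_t^+,\ \operatorname{lev}z^{\rm off}\ge R/2\},$$
$$K_t^-=\{u^-(y,w):y\in\mathfrak n_t^-v\oplus L_t^-,\ \operatorname{lev}w^{\rm off}>d-R/2\},$$
where "off" denotes the off-diagonal part.

By (4.7), the off-diagonal values of $h$ in the group law are negligible. So these are groups, with the same structure as in §4.2. In the product of their volumes, the Jacobian $|c_0|_E^2$ cancels $|\det S|_E^{-1}$. What remains is a constant times $|(2\beta+\gamma)q(v)|_E^{-1}$, so (4.3) holds again.

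**Commutation.** Fix $t$, and work over a tame Galois extension containing $\tilde F$ that splits $V$. Let $\tilde G_\nu$ be the group of points of $G'$ in $1+\mathfrak a_{\ge\nu}$. For $Y\in\operatorname{End}W$ put
$$\beta_W(Y)=\operatorname{tr}(\beta Y_{XX})+b(Y_{VV}).$$
Then $\Theta(g)=\beta_W(g-1)$, taken modulo the maximal ideal, is a homomorphism on $\tilde G_{3R/5}$. Let $\mathcal N$ be its kernel.

For $\mathbf e$ isotropic and $f\perp\mathbf e$, let
$$\mathsf E(\mathbf e,f)=1+\mathbf e\wedge f-q(f)\,\mathbf e\otimes\mathbf e$$
be the Eichler transformation. Put $\eta_\sigma^+(a)=\mathsf E(e_\sigma,av_\sigma)$ and $\eta_\sigma^-(a)=\mathsf E(e_\sigma^*,av_\sigma)$. Let $\mathcal G$ be generated by $\tilde G_{R/2-2\delta}$ and by those $\eta_\sigma^\pm(a)$ whose linear term has level at least $\nu_0=\rho/2-\delta$. Note that
$$\nu_0\ge R/4-2\delta,\qquad2\nu_0+\operatorname{val}2\ge R-3\delta,\qquad\nu_0+\operatorname{val}2\ge R/2+\tfrac12-2\delta .$$

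**Lemma 4.1.** *The group $\mathcal N$ is normal in $\mathcal G$. Modulo $\mathcal N$:*

1. *each generator $\eta_\sigma^\pm(a)$ commutes with $\tilde G_{R/2-2\delta}$;*
2. *generators attached to different $\sigma$ commute;*
3. *$\tilde G_{3R/5}$ is central.*

*Proof.* Let $\eta=\eta_\sigma^\pm(a)$ and $g\in\tilde G_{R/2-2\delta}$. By (2.1), $g-1\equiv Y$ modulo level $R-4\delta$, for some $Y\in\wedge^2W$ of level $\ge R/2-2\delta$. The identity
$$[\eta,g]-1=\big(\eta(g-1)\eta^{-1}-(g-1)\big)g^{-1}$$
shows that $[\eta,g]\in\tilde G_{3R/5}$. It also shows that $[\eta,g]-1\equiv\operatorname{Ad}(\eta)Y-Y$ modulo level $>R$.

View $\beta_W$ on $\wedge^2W$ as an alternating form on $W$. Extend $A$ to an alternating form $\tilde A$ on $W$ by $\tilde A(e_{\sigma'},e_{\sigma'}^*)=1$ for all $\sigma'$. The radical of $\beta_W-\beta_\sigma\tilde A$ contains $e_\sigma$, $e_\sigma^*$ and $v_\sigma$. Hence $\eta$ preserves this form.

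Moreover $\eta$ preserves $h$, and $\tilde A-h$ is twice a form of level $\ge0$. Therefore
$$\operatorname{val}\beta_W(\operatorname{Ad}(\eta)Y-Y)\ge\operatorname{val}2+\nu_0+(R/2-2\delta)-R>0 .$$
So $[\eta,g]\in\mathcal N$, which proves 1.

Commutators of $\tilde G_{3R/5}$ with $\tilde G_{R/2-2\delta}$ have level $>R$. Together with 1, this gives normality and 3.

For $\sigma\ne\sigma'$, the commutator of two generators is $1\pm aa'h(v_\sigma,v_{\sigma'})\,\mathbf e\wedge\mathbf e'$. Here $\mathbf e\in\{e_\sigma,e_\sigma^*\}$ and $\mathbf e'\in\{e_{\sigma'},e_{\sigma'}^*\}$. By (4.7) the second term has level $\ge R-3\delta$, and $\beta_W(\mathbf e\wedge\mathbf e')=0$. This proves 2. ∎

**The pairing.** For $a\in E$, let $n^+(a)$ be the rational element $u(av,z)$, with off-diagonal entries given by (4.1). Define $n^-(a)$ in the same way. In the range considered, (4.7) gives
$$n^\pm(a)\equiv\prod_\sigma\eta_\sigma^\pm(\sigma a)\pmod{\mathcal N},$$
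after normalizing the sign of $a$.

A calculation on the span of $e_\sigma,v_\sigma,e_\sigma^*$ gives
$$\eta_\sigma^-(a')\,\eta_\sigma^+(a)=\eta_\sigma^+(a/D)\;\mathsf t_\sigma(D^{-2})\;\eta_\sigma^-(a'/D),\qquad D=1-aa'q(v_\sigma).\tag{4.8}$$
Here $\mathsf t_\sigma(c)$ multiplies $e_\sigma$ by $c$ and $e_\sigma^*$ by $c^{-1}$. Since
$$\operatorname{val}(D^2-1)\ge\min(2\nu_0+\operatorname{val}2,\ 4\nu_0)\ge R-8\delta,$$
the torus factor lies in $\tilde G_{3R/5}$.

Now let $u^-\in K_t^-$ and $u\in K_{t+\delta}^+$. Write $u^-=n^-(a')k^-$ and $u=n^+(a)k$, where $k^-=u^-(y',w')$ and $k=u(x',z')$ with $x',y'\in V'\otimes E$. Then $k,k^-\in\tilde G_{R/2-2\delta}$. The off-diagonal parts of $z'$ and $w'$ differ from those of $u$ and $u^-$ by negligible blocks.

Put $D=1-aa'q(v)\in E$. Lemma 4.1 and (4.8) give
$$u^-u=n^+(a/D)\,k\cdot g\cdot n^-(a'/D)\,k^-,\qquad g\equiv[k^{-1},k^-]\prod_\sigma\mathsf t_\sigma(\sigma D^{-2})\pmod{\mathcal N}.$$
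The element $g$ is rational and has level $\ge3R/5$. Write its Iwahori decomposition as $g=g^+mg^-$. Then $m\in K_M$ and $g^-n^-(a'/D)k^-\in K_t^-$. This proves condition 1 of Lemma 3.1.

Moreover $\lambda(m)=\psi(\Theta(g))$. The commutator contributes $\beta_W([k^--1,k-1])$, and the torus factor contributes $\operatorname{Tr}\beta(D^{-2}-1)$. With $t_0=aa'q(v)$, Lemma 3.2 gives
$$\psi_E(\beta(D^{-2}-1))=\psi_E(2\beta t_0+\gamma^2t_0^2)=\psi_E((2\beta+\gamma)t_0).$$
Hence
$$\lambda(m)=\psi_E\big(S(x',y')+(2\beta+\gamma)q(v)aa'\big)\,\psi(\operatorname{tr}\beta\,w^{\rm off}z^{\rm off}).$$
Condition 2 now follows from (Z) and the definitions of $L_t^-$ and $\mathfrak n_t^-$, exactly as it did from (4.5). This completes the proof of Proposition 3.3. ∎

## 5. Langlands parameters

We use the LLC of [Ar, Mo], and that of [KMSW, Is, CZ] for the non-quasi-split forms. See [AGIKMS] for the status of their prerequisites. We regard $\varphi$ as an $N$-dimensional representation of $W_F\times\mathrm{SL}_2(\mathbb C)$, and need two properties.

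**(L1)** The parameter of the trivial representation is trivial on wild inertia.

**(L2)** Up to a constant depending only on the Haar measures,
$$\mu(s,\tau\otimes\pi)=\gamma(s,\varphi_\tau\otimes\varphi^\vee,\psi_F)\,\gamma(-s,\varphi_\tau^\vee\otimes\varphi,\psi_F^{-1})\,\Phi(s,\tau).$$
Here $\psi_F=\psi\circ\operatorname{Tr}_{F/F_0}$. The factor $\Phi(s,\tau)$ is a product of exterior square, symmetric square or Asai $\gamma$-factors, and does not involve $\pi$.

Property (L2) is the normalization of intertwining operators in these references; see [Ar, §2.3], [Mo, §3.3] and [GI, Appendix B]. It extends from tempered to arbitrary $\pi$ by multiplicativity.

**Theorem 5.1.** *Let $(\alpha,r,b)$ be a datum for $\pi$. Then every slope of $\varphi$ is at most $r$. If $r>0$, the multiplicity of the slope $r$ is the number of roots of $P$ of valuation $-r$.*

*Proof.* Let $\sigma_1,\dots,\sigma_N$ be the slopes of $\varphi$, and let $-s_1,\dots,-s_N$ be the valuations of the roots of $P$. Take $\tau$ as in Proposition 3.3, with $d$ different from every $\sigma_i$.

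The parameter $\varphi_\tau$ is irreducible of dimension $e$ and slope $d$ [ABPS]. So $\varphi_\tau\otimes\varphi^\vee$ has no inertia invariants, and its Swan conductor is $e\sum_i\max(d,\sigma_i)$. By (L1) and (L2),
$$\frac{\mu(s,\tau\otimes\pi)}{\mu(s,\tau\otimes\mathbf 1)}=(\#\mathbf k)^{\,e\sum_i\max(d,\sigma_i)-eNd}.$$

The trivial representation has a datum $(\alpha_x,0,0)$, whose polynomial has integral roots by Lemma 2.3. By Proposition 3.3, the same ratio equals $|P(\beta)|_E/|\beta|_E^N$. Therefore
$$\sum_i\max(d,\sigma_i)=\sum_i\max(d,s_i).$$

This holds for a dense set of positive $d$ in some interval $(r-\varepsilon,\infty)$. By continuity it holds for all of them. The two piecewise linear functions have the same breaks in this interval, with the same multiplicities. Since every $s_i\le r$ by Lemma 2.3, the theorem follows. ∎

*Proof of Theorem 1.1.* By Lemma 2.2, $\pi$ has a datum with $r=\operatorname{dep}^\sharp\pi$. Theorem 5.1 gives $\operatorname{dep}\varphi\le r$. If $r>0$, Proposition 2.4 and Theorem 5.1 show that $r$ is a slope of $\varphi$. Finally, $\operatorname{dep}^\sharp=\operatorname{dep}$ in types A and B. ∎

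The inequalities of Corollary 1.2, and its statement on depth zero, now follow from Lemma 2.2. The optimality is proved in §6.1.

## 6. Examples

### 6.1. Optimality of the bounds

Let $G=\mathrm{SL}_2$, let $x$ be the barycenter of an alcove, and let $r\in\frac12+\mathbb Z_{\ge0}$. Let $b$ be a linear combination of the two off-diagonal matrix entries, with both coefficients of level exactly $-r$. Choose an irreducible $\pi$ containing the character $\psi(b(g-1))$ of $G_{x,r/2+}$. The reduction of $b$ is semistable, so $\operatorname{dep}\pi=r$.

Define $r_1$ by $r_1+\kappa(r_1)=r$. Then $r_1>r/2$, and the character is trivial on $K(\alpha_x,r_1)$. So $\operatorname{dep}\varphi\le r_1$. The upper bound in Corollary 1.2 forces equality.

Parabolic induction from $\mathrm{GL}_1^{n-1}\times\mathrm{SL}_2$, with trivial characters on the $\mathrm{GL}_1$-factors, preserves both depths. This gives the same examples for $\mathrm{Sp}_{2n}$. The lower bound is attained by the principal series.

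### 6.2. Simple supercuspidal representations

By the Hasse–Arf theorem, an $N$-dimensional parameter of depth $1/N$ is irreducible with Swan conductor $1$, and no smaller positive depth occurs.

For $\mathrm{SO}_{2n+1}$ and the unramified unitary groups, simple supercuspidal representations have depth $1/N$. So their parameters are irreducible with Swan conductor $1$. For $\mathrm{SO}_{2n+1}$ this agrees with [AHKO].

For $\mathrm{Sp}_{2n}$ put $r=1/(2n+1)$, so that $\kappa(r)=r/2$. There is a point $x$ of the alcove at which the short simple affine roots take the value $r$ and the two long ones take the value $3r/2$. Indeed,
$$2(n-1)r+2\cdot\tfrac{3r}{2}=1.$$
Every affine generic character is trivial on $K(\alpha_x,r)$. Thus a simple supercuspidal representation has $0<\operatorname{dep}\varphi\le1/(2n+1)$. Its parameter is therefore irreducible with Swan conductor $1$, as found in [HO] by endoscopic character identities.
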